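\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_p}

\begin{document}

\title{Short proofs on even cycle creating Hamiltonian paths using depth-first search and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n(G)$ denote the largest size of a family of Hamiltonian paths of $K_n$ in which the union of any two members contains a copy of $G$. Harcos and Solt\'esz proved
\[n^{\frac12n-\frac12\frac{n}{\log n}-O(1)}\leq H_n(C_4)\leq n^{\frac12n+o\left(\frac{n}{\log n}\right)}\]
by means of Krivelevich's count of the Hamiltonian cycles of an expander. We give a short proof whose only outside ingredient is the fact that the ratio of consecutive primes tends to $1$. It counts the outcomes of a random depth-first search, and needs no permanents, rotations or eigenvalues. By a separate short argument we also show that $H_n(C_{2k})\leq n^{(1-1/k)n+o(n)}$ for every $k\geq2$.
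\end{abstract}

\maketitle

\section{Introduction}

A recurring question in extremal combinatorics is how many permutations can be chosen so that any two of them differ in a prescribed way. K\"orner, Messuti and Simonyi~\cite{KMS} raised this question for Hamiltonian paths, with the requirement placed on the union of the two paths.

\begin{defi}
A pair of Hamiltonian paths of $K_n$ is \emph{$G$-creating} if some subgraph of their union is isomorphic to $G$. We write $H_n(G)$ for the largest size of a family in which every two distinct paths form such a pair.
\end{defi}

Kov\'acs and Solt\'esz~\cite{triangle} found the exact value of $H_n(C_3)$, which grows exponentially. For even cycles the growth is faster.

\begin{thm}[Cohen--Fachini--K\"orner~\cite{CFK}]
As $n\to\infty$,
\[\lfloor n/2\rfloor!\leq H_n(C_4)\leq n^{\frac34n+o(n)}.\]
\end{thm}

Harcos and Solt\'esz showed that the correct constant in the exponent is $1/2$. The purpose of this paper is to give a simpler proof of their theorem, including its error terms. All logarithms are natural.

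\begin{thm}[Harcos--Solt\'esz~\cite{HS}]\label{thm:main}
As $n\to\infty$,
\[n^{\frac12n-\frac12\frac{n}{\log n}-O(1)}\leq H_n(C_4)\leq n^{\frac12n+o\left(\frac{n}{\log n}\right)}.\]
\end{thm}

The difficulty lies in the upper bound. In \cite{HS} it is reduced to finding a $C_4$-free graph with many Hamiltonian paths, and these are counted by a theorem of Krivelevich~\cite{Kcount} on regular graphs with a large spectral gap. That theorem rests on the Egorychev--Falikman and Br\'egman bounds for permanents, on an estimate for the number of $2$-factors with many cycles, and on a quantitative form of the rotation-extension proof that expanders are Hamiltonian. The later work of Byrne and Tait~\cite{BT} extends this route to irregular and bipartite graphs.

We keep the idea of the reduction and the underlying graph from \cite{HS}, and replace the counting. We take a graph with slightly more than $n$ vertices, so that the paths need not be spanning and depth-first search can find them. When the search reaches a vertex, its options are the neighbors not yet visited. We do not try to control their number at any individual step. The key observation (Lemma~\ref{lem:forward}) is that the \emph{product} of these numbers, zeros omitted, is large in \emph{whatever} order the vertices are visited. So every outcome of a random search is unlikely, and there must be many outcomes. The only result quoted in the proof is that the least prime $p\geq x$ satisfies $p=(1+o(1))x$, a consequence of the prime number theorem.

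For $k>2$, Solt\'esz~\cite{Soltesz} proved that $H_n(C_{2k})\geq n^{n/k-o(n)}$, along with upper bounds of the form $n^{(1-c_k)n+o(n)}$. The value $c_k=\frac1{3k}$ was obtained in \cite{HS} from Ramanujan graphs. It was raised in \cite{BT} to $c_k=\frac2{3k}$ in general, and to $c_3=\frac13$ and $c_4=c_5=\frac15$ by means of generalized polygons; see also \cite{BT2} for related work. A random graph gives $c_k=\frac1k$ for all $k$.

\begin{thm}\label{thm:longer}
For all integers $k,n\geq2$,
\[H_n(C_{2k})\leq\left(4ke^{2k}\right)^n n^{\left(1-\frac1k\right)n}.\]
\end{thm}

This improves on \cite{BT} for $k=4$ and for all $k\geq6$. For $k=2$ it is weaker than Theorem~\ref{thm:main} by an exponential factor.

Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:main}, with one standard computation left to Appendix~\ref{app:graph}. Section~\ref{sec:longer}, which is independent of the others, proves Theorem~\ref{thm:longer}. Section~\ref{sec:remarks} comments on the error terms.

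\section{The lower bound of Theorem~\ref{thm:main}}\label{sec:lower}

The construction is that of \cite[Lemma~2.1]{HS}, which refines the one in \cite{CFK}. We phrase it as an induction. As usual, $0!!=1!!=1$ and $m!!=m\cdot(m-2)!!$.

\begin{lem}\label{lem:lower}
For $n\geq2$, there are $(n-2)!!$ pairwise $C_4$-creating Hamiltonian paths of $K_n$ that start at any prescribed vertex $a$.
\end{lem}

\begin{proof}
For $n\leq3$ one path suffices. Let $n\geq4$, and fix a vertex $b\neq a$. For each of the $n-2$ other vertices $x$, take by induction $(n-4)!!$ pairwise $C_4$-creating Hamiltonian paths on $[n]\setminus\{a,x\}$ that start at $b$, and put $a,x$ in front of each. Two paths with the same $x$ remain $C_4$-creating, while two paths with second vertices $x\neq x'$ create the cycle $axbx'$.
\end{proof}

Since $((n-2)!!)^2\geq(n-2)!\geq n!/n^2\geq(n/e)^n/n^2$, we obtain
\[H_n(C_4)\geq n^{\frac12n-\frac12\frac{n}{\log n}-1}.\]

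\section{The upper bound of Theorem~\ref{thm:main}}\label{sec:upper}

An \emph{$n$-path} of a graph is a sequence of $n$ distinct vertices in which consecutive terms are adjacent. We begin with a version of \cite[Lemma~3.1]{HS} that allows spare vertices.

\begin{lem}\label{lem:average}
If a $C_4$-free graph $\Gamma$ on $N\geq n$ vertices has $W$ different $n$-paths, then
\[H_n(C_4)\cdot W\leq N!.\]
\end{lem}

\begin{proof}
There are at most $N!$ injections $[n]\to V(\Gamma)$. Exactly $W$ of them map a given Hamiltonian path of $K_n$ to a path of $\Gamma$. As $\Gamma$ is $C_4$-free, no injection does this for both members of a $C_4$-creating pair.
\end{proof}

To bound $W$ from below, we use a single property of $\Gamma$. For vertex sets $A$ and $B$, which may overlap, let $e(A,B)$ be the number of ordered pairs $(a,b)\in A\times B$ of adjacent vertices.

\begin{defi}\label{def:dense}
Let $p$ and $r$ be positive integers. A graph is \emph{$(p,r)$-dense} if
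\[e(A,B)\geq\frac{s(s-r+1)}{p}\qquad\text{whenever}\qquad|A|=|B|=s\geq r.\]
\end{defi}

This property passes to induced subgraphs, and the usual $C_4$-free graph on $\F^2$ has it.

\begin{lem}\label{lem:graph}
If $p$ is a prime and $r\geq p^{3/2}+p+1$ is an integer, then some $C_4$-free graph on $p^2$ vertices is $(p,r)$-dense.
\end{lem}

Appendix~\ref{app:graph} verifies this by one application of the Cauchy--Schwarz inequality. We turn to the key step. Given an ordering of the vertices, the \emph{forward degree} of a vertex is the number of its neighbors that come after it.

\begin{lem}\label{lem:forward}
In every ordering of a $(p,r)$-dense graph on $M+r$ vertices, where $M\geq1$, the product of the non-zero forward degrees is at least $M!/p^M$.
\end{lem}

\begin{proof}
Sort the forward degrees, omit the $r$ smallest, and call the others $a_1\leq\dots\leq a_M$. For $1\leq m\leq M$, let $A$ consist of $r+m$ vertices with the smallest forward degrees. Each edge inside $A$ is counted in the forward degree of its earlier endpoint, so the average forward degree over $A$ is at least
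\[\frac{e(A,A)}{2|A|}\geq\frac{m+1}{2p}.\]
Omitting the $r$ smallest terms does not lower the average. Hence $a_1+\dots+a_m\geq\frac{m(m+1)}{2p}$, that is,
\[\Delta_m:=\sum_{i=1}^m\left(a_i-\frac ip\right)\geq0.\]
In particular, $a_1>0$. The inequality $\log x\geq1-1/x$ and summation by parts now give
\[\sum_{i=1}^M\log\frac{a_i}{i/p}\geq\sum_{i=1}^M\frac{a_i-i/p}{a_i}
=\frac{\Delta_M}{a_M}+\sum_{m=1}^{M-1}\Delta_m\left(\frac1{a_m}-\frac1{a_{m+1}}\right)\geq0.\]
Thus $a_1\cdots a_M\geq M!/p^M$, and any omitted non-zero forward degree is at least $1$.
\end{proof}

The last display is the classical proof of the Hardy--Littlewood--P\'olya--Karamata majorization inequality, specialized to the logarithm. In the next lemma, the argument that depth-first search finds one long path is due to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}, see also \cite[Proposition~2.2]{Ksurvey}. Lemma~\ref{lem:forward} turns it into a count.

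\begin{lem}\label{lem:count}
The number $W$ of $n$-paths in a $(p,r)$-dense graph on $N=n+2r$ vertices satisfies
\[W\cdot\frac{N!}{n!}\geq\frac{(n+r)!}{p^{n+r}}.\]
\end{lem}

\begin{proof}
We keep the vertices partitioned into a path $P$, a set $S$ of discarded vertices, and a set $T$ of unvisited vertices. Initially all vertices are in $T$, and we repeat the following step until all are in $S$.
\begin{itemize}
\item If $P$ is empty, move a uniformly random vertex of $T$ to $P$.
\item If the last vertex of $P$ has neighbors in $T$, move a uniformly random one of them to the end of $P$.
\item Otherwise, move the last vertex of $P$ to $S$.
\end{itemize}
The \emph{outcome} is the order in which the vertices leave $T$. We show that the number of possible outcomes lies between the two sides of the claimed inequality.

At no time is there an edge between $S$ and $T$. Each step lowers $|T|-|S|$ by one, so at some moment $|S|=|T|$. By Definition~\ref{def:dense} this common size is less than $r$, so at that moment $P$ has more than $n$ vertices. Therefore every outcome contains an $n$-path as a (not necessarily consecutive) subsequence. A given $n$-path is a subsequence of exactly $N!/n!$ orderings, so there are at most $W\cdot N!/n!$ outcomes.

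Now fix an outcome $(v_1,\dots,v_N)$, and let $d_i$ be the forward degree of $v_i$ in it. Condition on $v_1,\dots,v_i$ being the first $i$ vertices to leave $T$, in this order. Just after $v_i$ leaves $T$, it is the last vertex of $P$ and has exactly $d_i$ neighbors in $T$. So if $d_i>0$, then $v_{i+1}$ is chosen next with probability $1/d_i$. By Lemma~\ref{lem:forward}, the probability of the outcome is at most
\[\prod_{i:\,d_i>0}\frac1{d_i}\leq\frac{p^{n+r}}{(n+r)!}.\]
The probabilities add up to $1$, so there are at least $(n+r)!/p^{n+r}$ outcomes.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
Put $r:=\lceil2n^{3/4}\rceil$ and $N:=n+2r$, and let $p$ be the least prime with $p\geq\sqrt N$. Then $p=(1+o(1))\sqrt n$, so $r\geq p^{3/2}+p+1$ and $p\leq n$ for large $n$. Any $N$ vertices of the graph in Lemma~\ref{lem:graph} induce a $C_4$-free, $(p,r)$-dense graph. Applying Lemmas~\ref{lem:average} and~\ref{lem:count} to it, we get
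\begin{equation}\label{eq:final}
H_n(C_4)\leq\frac{N!}{W}\leq p^{n+r}\cdot\frac{N!}{n!}\cdot\frac{N!}{(n+r)!}\leq p^nN^{4r}.
\end{equation}
Here $p^n=n^{n/2}e^{o(n)}$ and $N^{4r}=e^{O(n^{3/4}\log n)}$. Hence
\[H_n(C_4)\leq n^{n/2}e^{o(n)}=n^{\frac12n+o\left(\frac{n}{\log n}\right)}.\qedhere\]
\end{proof}

\section{Longer even cycles}\label{sec:longer}

If an exponential factor may be lost, then the host graph need not be $C_{2k}$-free. A $2k$-cycle in the union of two paths shares at least $k$ edges with one of them, so each path only has to avoid the cycles with which it shares that many edges. We estimate the probability of this in a random graph by the following correlation inequality. An event is \emph{decreasing} if it is preserved under deleting elements.

\begin{thm}[Harris~\cite{Harris}]\label{thm:harris}
Form a random subset of a finite set by including the elements independently. Then any decreasing events $D_1,\dots,D_t$ satisfy
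\[\Pr(D_1\cap\dots\cap D_t)\geq\Pr(D_1)\cdots\Pr(D_t).\]
\end{thm}

As in the probabilistic proofs of the set-pair inequalities of Bollob\'as and Tuza, we attach disjoint events to the members of the family.

\begin{proof}[Proof of Theorem~\ref{thm:longer}]
Let the graph $R$ contain each edge of $K_n$ independently with probability $\rho:=n^{1/k}/(4kn)\leq1/2$. For a Hamiltonian path $P$, let $E_P$ be the event that $P\subseteq R$ and that no $2k$-cycle of $R$ has $k$ or more edges in $P$. If $P$ and $Q$ are $C_{2k}$-creating, then $E_P$ and $E_Q$ are disjoint by the observation above. So it suffices to show that $\Pr(E_P)\geq\rho^ne^{-2kn}$.

Consider a $2k$-cycle of $K_n$ with at least $k$ edges in $P$. It has $j$ edges outside $P$ for some $1\leq j\leq k$. Traversing the cycle and cutting out these edges gives a sequence of $j$ directed subpaths of $P$, each with between $1$ and $2k$ vertices, and this sequence determines the cycle. Such a subpath is specified by its first vertex, direction and length. Hence there are at most $(4kn)^j$ cycles with a given $j$.

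Now condition on $P\subseteq R$, which has probability $\rho^{n-1}$. The other edges remain independent, and the absence from $R$ of one such cycle is a decreasing event of probability $1-\rho^j\geq e^{-2\rho^j}$. Since $(4kn\rho)^j=n^{j/k}\leq n$, Theorem~\ref{thm:harris} gives
\[\Pr(E_P)\geq\rho^{n-1}\exp\Biggl(-2\sum_{j=1}^k(4kn\rho)^j\Biggr)\geq\rho^ne^{-2kn}.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A smaller error term}
The proof in \cite{HS} uses Ingham's theorem~\cite{Ingham} that $[x,x+x^{5/8+\eps}]$ contains a prime for every fixed $\eps>0$ and all large $x$. With this stronger input, the prime in \eqref{eq:final} satisfies $p=\sqrt n\,(1+O(n^{-3/16+\eps}))$. Our proof then gives a power saving in the error term:
\[H_n(C_4)\leq n^{\frac12n+O\left(n^{13/16+\eps}\right)}.\]

\subsection{The remaining gap}
The two bounds of Theorem~\ref{thm:main} differ by a factor of $e^{n/2+o(n)}$. Lindzey~\cite{Lindzey} recently used characters of the symmetric group to prove K\"orner's conjecture on reversing permutations, whose relation to $H_n(C_4)$ is described in \cite[Section~5]{HS}. We do not know whether such methods can narrow this gap.

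\appendix

\section{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

We use the well-known polarity graph that is also the starting point of \cite[Appendix~A]{HS}. Since we do not need regularity, its loops can simply be dropped. The computation is the standard way to deduce edge distribution from degrees and codegrees.

For $v=(a,b)\in\F^2$, let $L(v)$ be the line $\{(x,y)\in\F^2:y+b=ax\}$. Then $u\in L(v)$ if and only if $v\in L(u)$, and we join distinct $u$ and $v$ when this holds. Each $L(v)$ has $p$ points, and $|L(u)\cap L(v)|\leq1$ for $u\neq v$ because the two lines are distinct. In particular, the graph is $C_4$-free.

Let $|A|=|B|=s$, and put $f(v):=|L(v)\cap B|=|\{u\in B:v\in L(u)\}|$. Summing over all $p^2$ vertices, we get
\[\sum_vf(v)=ps,\qquad\sum_vf(v)^2=\sum_{u,u'\in B}|L(u)\cap L(u')|\leq ps+s^2.\]
Hence $\sum_v(f(v)-s/p)^2=\sum_vf(v)^2-s^2\leq ps$, and the Cauchy--Schwarz inequality gives
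\[\sum_{v\in A}\left|f(v)-\frac sp\right|\leq s\sqrt p.\]
Each vertex $v$ has at least $f(v)-1$ neighbors in $B$. As $r\geq p^{3/2}+p+1$, we conclude that
\[e(A,B)\geq s\left(\frac sp-\sqrt p-1\right)\geq\frac{s(s-r+1)}{p},\]
so the graph is $(p,r)$-dense.\qed

\begin{thebibliography}{99}

\bibitem{BKS} I. Ben-Eliezer, M. Krivelevich and B. Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser. B \textbf{102} (2012), 743--755.

\bibitem{BT} J. Byrne and M. Tait, \emph{Improved upper bounds on even-cycle creating Hamilton paths}, arXiv:2304.02164.

\bibitem{BT2} J. Byrne and M. Tait, \emph{New constructions and bounds for nonabelian Sidon sets with applications to Tur\'an-type problems}, arXiv:2509.07750.

\bibitem{CFK} G. Cohen, E. Fachini and J. K\"orner, \emph{Path separation by short cycles}, arXiv:1501.00813.

\bibitem{HS} G. Harcos and D. Solt\'esz, \emph{New bounds on even cycle creating Hamiltonian paths using expander graphs}, Combinatorica \textbf{40} (2020), 435--454; arXiv:1904.04601.

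\bibitem{Harris} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Ingham} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford Ser. \textbf{8} (1937), 255--266.

\bibitem{KMS} J. K\"orner, S. Messuti and G. Simonyi, \emph{Families of graph-different Hamilton paths}, arXiv:1106.3754.

\bibitem{triangle} I. Kov\'acs and D. Solt\'esz, \emph{Triangle-different Hamiltonian paths}, arXiv:1608.05237.

\bibitem{Kcount} M. Krivelevich, \emph{On the number of Hamilton cycles in pseudo-random graphs}, Electron. J. Combin. \textbf{19} (2012), P25; arXiv:1111.6261.

\bibitem{Ksurvey} M. Krivelevich, \emph{Long paths and Hamiltonicity in random graphs}, arXiv:1507.00205.

\bibitem{Lindzey} N. Lindzey, \emph{An eventown result for permutations}, arXiv:2601.12613.

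\bibitem{Soltesz} D. Solt\'esz, \emph{Even cycle creating paths}, arXiv:1801.00737.

\end{thebibliography}

\end{document}
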